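\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\left\langle #1\,\middle|\,#2\right\rangle}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title[Scaling vectors from a reflection]{Harmonic functions of a Ruelle operator: Scaling vectors from a single reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42C40, 47A67; Secondary 37C30, 43A65, 46L55}
\keywords{Transfer operator, cascade operator, wavelet, scaling vector, cyclic representation, reflection in Hilbert space}

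\begin{abstract}
Fix an integer $N\geq2$ and a filter $m_0\in L^\infty(\T)$, with Ruelle operator $R$. A theorem of Jorgensen matches the nonnegative integrable solutions of $Rh=h$ with the normal representations of the relation
\[
UVU^{-1}=V^N
\]
that are generated by a scaling vector for $m_0$. Earlier proofs build a new Hilbert space from each $h$. We show that it is enough to take the standard representation in $L^2(\R)$ and multiply its dilation by one reflection. The scaling vector is then $\sqrt h$, restricted to the interval $[1,2)$. The proof allows $m_0$ to vanish on any set, and it also covers the transfer operators of Keane.
\end{abstract}
\maketitle
\tableofcontents

\section{\label{Intr}Introduction}

An integer $N\geq2$ and a function $m_0\in L^\infty(\T)$ determine two operators of wavelet theory. To write them down, we read functions on $\T$ as $1$-periodic functions on $\R$, \emph{via} $z=e^{-2\pi ix}$, and we work on the frequency side throughout. The first is the \emph{cascade operator}
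\begin{equation}
(M_0\xi)(x)=\frac1{\sqrt N}\,m_0\Bigl(\frac xN\Bigr)\,\xi\Bigl(\frac xN\Bigr),\qquad \xi\in L^2(\R),
\label{eqM}
\end{equation}
whose nonzero fixed vectors are the Fourier transforms of scaling functions; see \cite{Dau92}. The second is the \emph{Ruelle operator}
\begin{equation}
(Rh)(z)=\frac1N\sum_{w^N=z}|m_0(w)|^2h(w),\qquad h\in L^1(\T),
\label{eqR}
\end{equation}
which has its origins in statistical mechanics and ergodic theory; see \cite{Rue68} and \cite{Kea72}. If $M_0\xi=\xi$, then $h(x)=\sum_{k\in\Z}|\xi(x+k)|^2$ solves
\begin{equation}
h\in L^1(\T),\qquad h\geq0,\qquad Rh=h.
\label{eqHarm}
\end{equation}
Some solutions do not arise in this way. For $m_0=1$, the function $h=1$ is harmonic, while $M_0$ is a pure dilation and fixes only the zero vector.

The main theorem of Jorgensen's memoir \cite[Theorem 2.4]{Jor01} accounts for all the solutions. Dilation and translation are replaced there by arbitrary unitaries $U$, $V$ with $UVU^{-1}=V^N$, and each solution of (\ref{eqHarm}) is shown to come from an essentially unique such pair, together with a cyclic vector $\varphi$ satisfying
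\begin{equation}
U\varphi=m_0(V)\varphi.
\label{eqScal0}
\end{equation}
The difficulty lies in the existence of $U$, $V$, and $\varphi$, and the purpose of this paper is to give a simpler proof of it.

The original proof \cite[Chapter 3]{Jor01} forms an inductive limit of weighted $L^2$-spaces. Dutkay \cite{Dut04} recast it in terms of positive definite kernels, and a variant of the theorem is obtained from direct limits in \cite{BLPRR10}. There are also models on the solenoid (see \cite[Chapter 7]{Jor01}, \cite{Dut06}, and \cite{DuJo07}) and, for quadrature filters whose isometry is pure, a model on an infinite direct sum built from a complementary filter \cite{BFMP10}. The shortest earlier proof known to us is that of Dutkay and Jorgensen \cite[Section 3]{DuJo07}, who also removed the hypothesis, made in \cite{Jor01}, that $m_0\neq0$ a.e. They define a kernel on $L^\infty\times\Z$, show that it is consistent and positive definite, and apply the Kolmogorov--Aronszajn theorem. The unitary $U$ and the representation of $L^\infty$ are then prescribed on a dense subspace, where it remains to verify that they are well defined, bounded, and obey the required relations. In each of these approaches, a Hilbert space and the operators on it must be manufactured from the data.

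Our proof omits that construction. We stay in $L^2(\R)$, keep the usual $V$, and choose the scaling vector first:
\[
\varphi=\sqrt h\,\chi_{[1,2)}.
\]
The equation $Rh=h$ says that $\varphi$ and $M_0\varphi$ have the same spectral measure for $V$. Since their supports are disjoint, they are exchanged by a reflection $Q$ which commutes with $V$. If $U_0$ is the usual dilation, then
\[
U=U_0Q
\]
satisfies $UVU^{-1}=V^N$ and (\ref{eqScal0}). The only tools are a change of variable and the orthogonal projection onto a closed subspace.

The ingredients are all known. The link between the cascade operator and $R$ (Lemma \ref{LemMR}) is in \cite[Chapters 3--4]{Jor01} and \cite[Lemma 4.1]{DuJo06}. The uniqueness argument (Lemma \ref{LemUniq}) is the standard one, as in \cite{Jor01} and \cite{DuJo07}. Both are proved again below. Lemma \ref{LemRefl} is Householder's reflection \cite{Hou58} with $L^\infty(\T)$ in place of the scalars. Such reflections are familiar in the design of filter banks \cite{Vai93}, and unitaries with commutation properties have been used to pass between filter systems \cite{Hol94} and between wavelets \cite{DaLa98}. The step which we have not found in the literature is to fix the vector in advance and correct the dilation.

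We state the theorem in Chapter \ref{Repr} and prove it in Chapter \ref{Proof}. Chapter \ref{Quad} displays $Q$ in an example. In Chapter \ref{Kean}, the same proof gives the version of the theorem for $N$-to-one maps, \cite[Theorem 6.7]{Jor01}.

\section{\label{Repr}Representations with a scaling vector}

We write $\mu$ for normalized Haar measure on $\T$, and we set $Tz=z^N$ and $e_n(z)=z^n$. Inner products are linear in the second variable. Cutting $[0,1)$ into $N$ equal intervals gives
\[
\int_\T F\,d\mu=\int_\T\frac1N\sum_{w^N=z}F(w)\,d\mu(z),\qquad F\in L^1(\T).
\]
Hence $R$ maps $L^1(\T)$ into itself, and
\begin{equation}
\int (f\circ T)\,|m_0|^2h\,d\mu=\int f\,Rh\,d\mu,\qquad f\in L^\infty,\ h\in L^1.
\label{eqDual}
\end{equation}

\begin{definition}
\label{DefRep}
A \emph{representation} in a Hilbert space $\cH$ consists of a unital $\ast$-representation $\pi$ of $L^\infty(\T)$ and a unitary $U$, with
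\begin{equation}
U\pi(f)U^{-1}=\pi(f\circ T),\qquad f\in L^\infty.
\label{eqCov}
\end{equation}
A vector $\varphi\in\cH$ has \emph{density} $h\in L^1$ if
\begin{equation}
\ip{\varphi}{\pi(f)\varphi}=\int fh\,d\mu,\qquad f\in L^\infty.
\label{eqDens}
\end{equation}
(Taking indicator functions for $f$, we see that $h$ is then unique and nonnegative.) The vector is \emph{cyclic} if no proper closed subspace containing it is invariant under $U$, $U^{-1}$, and all $\pi(f)$. We call $(\pi,U,\varphi)$ a \emph{normal system} if $\varphi$ is cyclic and has a density. Two normal systems are \emph{equivalent} if there is a unitary $W$ between their spaces with
\[
W\pi(f)=\pi'(f)W\quad(f\in L^\infty),\qquad WU=U'W,\qquad W\varphi=\varphi'.
\]
\end{definition}

The unitary $V=\pi(e_1)$ satisfies $UVU^{-1}=V^N$. The formulation in terms of $U$ and $V$ alone is discussed in Remark \ref{RemUV}.

\begin{example}
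\label{ExaStd}
The \emph{standard representation} acts in $L^2(\R)$ by
\[
(\pi_0(f)\xi)(x)=f(x)\xi(x),\qquad (U_0\xi)(x)=\sqrt N\,\xi(Nx).
\]
The operator (\ref{eqM}) is $M_0=U_0^{-1}\pi_0(m_0)$.
\end{example}

\begin{theorem}[Jorgensen]
\label{ThmMain}
Let $m_0\in L^\infty(\T)$ be arbitrary.
\begin{enumerate}
\item[(i)] Formula \textup{(\ref{eqDens})} sets up a bijection between
\begin{enumerate}
\item[(a)] the functions $h\in L^1(\T)$ with $h\geq0$ and $Rh=h$, and
\item[(b)] the equivalence classes of normal systems $(\pi,U,\varphi)$ with
\begin{equation}
U\varphi=\pi(m_0)\varphi.
\label{eqScal}
\end{equation}
\end{enumerate}
\item[(ii)] The function $h$ is recovered from the system through its Fourier series, which is
\[
\sum_{n\in\Z}z^n\ip{\pi(e_n)\varphi}{\varphi}.
\]
\item[(iii)] Any two normal systems which satisfy \textup{(\ref{eqScal})} and have the same density are equivalent.
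\end{enumerate}
\end{theorem}

\begin{remark}
\label{RemUV}
In \cite{Jor01}, a normal representation is also described as a pair of unitaries with $UVU^{-1}=V^N$, having a cyclic vector $\varphi$ whose spectral measure for $V$ is absolutely continuous. The theorem holds in that reading too. Indeed, images and preimages of null sets under $T$ are null, so $V$ and $V^N=UVU^{-1}$ have the same absolutely continuous subspace. This subspace therefore reduces $U$ as well as $V$. It contains $\varphi$, so it is the whole space, and $\pi(f)=f(V)$ defines a normal system. In the other direction, the representation $\pi$ constructed below is a restriction of $\pi_0$, so it satisfies $\pi(f)=f(V)$. As $f(V)$ belongs to the von Neumann algebra generated by $V$, the vector $\varphi$ is cyclic for $U$ and $V$ alone.
\end{remark}

\section{\label{Proof}Proof of Theorem \ref{ThmMain}}

We use three lemmas. The first two give existence, and the third gives uniqueness. In the first two, $(\pi,U)$ is any representation.

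\begin{lemma}
\label{LemMR}
If $\xi$ has density $h$, then $\eta=U^{-1}\pi(m_0)\xi$ has density $Rh$.
\end{lemma}

\begin{proof}
By (\ref{eqCov}), (\ref{eqDens}), and (\ref{eqDual}), in that order,
\[
\ip{\eta}{\pi(f)\eta}
=\ip{\pi(m_0)\xi}{\pi(f\circ T)\pi(m_0)\xi}
=\int(f\circ T)|m_0|^2h\,d\mu
=\int f\,Rh\,d\mu.\qedhere
\]
\end{proof}

\begin{lemma}
\label{LemRefl}
Suppose that $\xi$ and $\eta$ have the same density, and that $\ip{\xi}{\pi(f)\eta}=0$ for all $f\in L^\infty$. Then some unitary $Q$ commutes with $\pi$ and satisfies $Q\xi=\eta$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto the closure of $\pi(L^\infty)(\xi-\eta)$. This subspace is invariant under the $\ast$-algebra $\pi(L^\infty)$, so the reflection $Q=I-2P$ commutes with $\pi$. The hypotheses give
\[
\ip{\xi+\eta}{\pi(f)(\xi-\eta)}=\ip{\xi}{\pi(f)\xi}-\ip{\eta}{\pi(f)\eta}=0,\qquad f\in L^\infty.
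\]
Thus $Q(\xi+\eta)=\xi+\eta$, whereas $Q(\xi-\eta)=\eta-\xi$. Adding, we get $Q\xi=\eta$.
\end{proof}

\begin{proof}[Proof of existence in Theorem \textup{\ref{ThmMain}}]
Let $h$ be as in (a). In the standard representation, the vector
\[
\varphi=\sqrt h\,\chi_{[1,2)}
\]
has density $h$. By Lemma \ref{LemMR}, the vector $M_0\varphi$ has density $Rh=h$. It vanishes outside $[N,2N)$, which is disjoint from $[1,2)$, so $\ip{\varphi}{\pi_0(f)M_0\varphi}=0$ for all $f$. Lemma \ref{LemRefl} provides a unitary $Q$ which commutes with $\pi_0$ and sends $\varphi$ to $M_0\varphi$. The unitary $U=U_0Q$ then satisfies
\[
U\pi_0(f)U^{-1}=U_0\pi_0(f)U_0^{-1}=\pi_0(f\circ T)
\]
and
\[
U\varphi=U_0M_0\varphi=\pi_0(m_0)\varphi.
\]
Restrict $\pi_0$ and $U$ to the smallest closed subspace which contains $\varphi$ and is invariant under $\pi_0$, $U$, and $U^{-1}$. The result is a normal system with density $h$ which satisfies (\ref{eqScal}).
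\end{proof}

\begin{lemma}
\label{LemUniq}
If the normal systems $(\pi,U,\varphi)$ and $(\pi',U',\varphi')$ both satisfy \textup{(\ref{eqScal})} and both have density $h$, then they are equivalent.
\end{lemma}

\begin{proof}
Put $[f,n]=U^{-n}\pi(f)\varphi$ for $f\in L^\infty$ and $n\geq0$. From (\ref{eqCov})--(\ref{eqScal}) we have
\begin{align}
[f,n]&=[m_0\,(f\circ T),n+1], & \bigl\|[f,n]\bigr\|^2&=\int|f|^2h\,d\mu,\label{eqU1}\\
U^{-1}[f,n]&=[f,n+1], & \pi(g)[f,n]&=[(g\circ T^n)f,n].\label{eqU2}
\end{align}
By the first identity, any two of these vectors can be written with a common $n\geq1$. They therefore form a linear space, which by (\ref{eqU2}) is invariant under $U$, $U^{-1}$, and $\pi$. It contains $\varphi=[1,0]$, so it is dense. The same formulas hold for the vectors $[f,n]'$ of the second system. Passing to a common $n$ and using (\ref{eqU1}), we see that $[f,n]\mapsto[f,n]'$ is well defined, linear, and isometric. It extends to a unitary $W$ with $W\varphi=\varphi'$, and $W$ intertwines the two representations by (\ref{eqU2}).
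\end{proof}

\begin{proof}[End of the proof of Theorem \textup{\ref{ThmMain}}]
Let a system as in (b) have density $h$. Since $\varphi=U^{-1}\pi(m_0)\varphi$, Lemma \ref{LemMR} gives $h=Rh$. Equivalent systems have equal densities, so (\ref{eqDens}) defines a map from (b) to (a). It is onto by the existence proof, and one-to-one by Lemma \ref{LemUniq}. This proves (i) and (iii). Finally, (\ref{eqDens}) with $f=\overline{e_n}$ reads $\ip{\pi(e_n)\varphi}{\varphi}=\int\overline{e_n}\,h\,d\mu$, which is (ii).
\end{proof}

\begin{remark}
The proof starts from one representation which is already at hand, and it does not describe the cyclic subspace as a space of functions. For that description the solenoid models remain the natural tool, and for an endomorphism of a general $C^\ast$-algebra we refer to \cite[Section 3]{DuJo07}.
\end{remark}

\section{\label{Quad}Quadrature filters}

For the filters used in the construction of dyadic wavelets, the reflection is a $3\times3$ matrix function.

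\begin{example}
Let $N=2$, suppose that $|m_0(z)|^2+|m_0(-z)|^2=2$ a.e., and take $h=1$. For $0\leq x<1$ set
\[
a(x)=\frac1{\sqrt2}\,m_0\Bigl(\frac x2\Bigr),\qquad b(x)=\frac1{\sqrt2}\,m_0\Bigl(\frac{x+1}2\Bigr),
\]
so that $|a|^2+|b|^2=1$. Represent a function $\xi$ on $[1,4)$ by the column with entries $\xi(x+1)$, $\xi(x+2)$, $\xi(x+3)$. Then $\varphi-M_0\varphi$ becomes $d=(1,-a,-b)^{\mathrm t}$, which has length $\sqrt2$, and $P$ is multiplication by $\frac12dd^\ast$. So $Q$ leaves the values of $\xi$ outside $[1,4)$ unchanged, and on $[1,4)$ it acts by
\[
I-dd^\ast=
\begin{pmatrix}
0&\bar a&\bar b\\
a&|b|^2&-a\bar b\\
b&-\bar ab&|a|^2
\end{pmatrix}.
\]
Thus the one function $\chi_{[1,2)}$ is a scaling vector for every quadrature filter, low-pass or not, and the filter enters only through this matrix. For the filter $m_0=1$ of the Introduction, the matrix is constant, with $a=b=1/\sqrt2$.
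\end{example}

\section{\label{Kean}Keane's operator for an $N$-to-one map}

We now take up the setting of \cite[Chapter 6]{Jor01}, which is modelled on \cite{Kea72}. Let $(X,\mu)$ be a finite measure space, and let $T\colon X\to X$ be measurable. We assume that there are measurable maps $\sigma_0,\dots,\sigma_{N-1}\colon X\to X$ with $T\sigma_ix=x$ a.e., that their ranges are measurable and meet pairwise in null sets, and that
\begin{equation}
\int_XF\,d\mu=\frac1N\sum_{i=0}^{N-1}\int_XF\circ\sigma_i\,d\mu\qquad\text{for all measurable }F\geq0.
\label{eqInv}
\end{equation}
In particular, preimages of null sets under $\sigma_i$ and under $T$ are null. For $m_0\in L^\infty(X)$, put
\[
Rh=\frac1N\sum_{i=0}^{N-1}\bigl(|m_0|^2h\bigr)\circ\sigma_i,\qquad h\in L^1(X).
\]
Then (\ref{eqInv}) gives (\ref{eqDual}), and Definition \ref{DefRep} applies with $X$ in place of $\T$.

\begin{theorem}
\label{ThmKean}
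Parts \textup{(i)} and \textup{(iii)} of Theorem \textup{\ref{ThmMain}} hold for $(X,\mu,T)$ and every $m_0\in L^\infty(X)$.
\end{theorem}

\begin{proof}
The three lemmas used no property of the circle other than (\ref{eqDual}), so we need only a substitute for Example \ref{ExaStd}. In $L^2(X\times\Z)$, with counting measure on $\Z$, let $\pi_0(f)$ be multiplication by $f(x)$, and define
\[
(D\xi)(x,Nk+i)=\frac1{\sqrt N}\,\xi(\sigma_ix,k),\qquad k\in\Z,\ 0\leq i<N.
\]
By (\ref{eqInv}), $\|D\xi\|=\|\xi\|$ for every measurable $\xi$. The sets $\sigma_i(X)$ partition $X$ up to a null set, so a given $\zeta\in L^2(X\times\Z)$ equals $D\xi$ for
\[
\xi(y,k)=\sqrt N\,\zeta(Ty,Nk+i),\qquad y\in\sigma_i(X).
\]
Hence $D$ is unitary. Since $T\sigma_ix=x$, we have $D\pi_0(f\circ T)=\pi_0(f)D$, and so $\pi_0$ and $U_0=D^{-1}$ form a representation.

Given $h$ as in (a), let $\varphi$ be $\sqrt h$ on $X\times\{1\}$ and zero elsewhere. It has density $h$, and $M_0\varphi=D\pi_0(m_0)\varphi$ vanishes outside $X\times\{N,\dots,2N-1\}$. The two supports are again disjoint, and the proof in Chapter \ref{Proof} applies word for word.
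\end{proof}

Keane's operator is the case $m_0=\sqrt{Ng}$, where $g\colon X\to[0,1]$ is measurable and $\sum_ig\circ\sigma_i=1$. For this case, the result is phrased in \cite[Theorem 6.7]{Jor01} in terms of functionals on $\mathfrak A(X,T)$, the universal unital $C^\ast$-algebra generated by $L^\infty(X)$ and a unitary $U$ with $UfU^{-1}=f\circ T$. We close by deriving that form. Write
\[
m_0^{(0)}=1,\qquad m_0^{(n)}=m_0\,(m_0\circ T)\cdots(m_0\circ T^{n-1}).
\]

\begin{corollary}
Let $m_0=\sqrt{Ng}$, and let $h\in L^1(X)$, $h\geq0$. Then $Rh=h$ if and only if there is a positive linear functional $\omega$ on $\mathfrak A(X,T)$ such that, for all $f\in L^\infty(X)$,
\begin{align}
\omega(fU^n)&=\int_Xf\,m_0^{(n)}h\,d\mu, && n\geq0,\label{eqOm1}\\
\omega(U^{-1}fU^n)&=\int_Xm_0^{(n-1)}R(fh)\,d\mu, && n\geq1.\label{eqOm2}
\end{align}
In that case $h$ and $\omega$ determine each other, and the Gelfand--Naimark--Segal representation of $\omega$ is the normal system which Theorem \textup{\ref{ThmKean}} assigns to $h$.
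\end{corollary}

\begin{proof}
Suppose $Rh=h$. Take the system of Theorem \ref{ThmKean}, and let $\omega$ be the vector functional of $\varphi$. Iterating (\ref{eqScal}) gives $U^n\varphi=\pi(m_0^{(n)})\varphi$, and hence (\ref{eqOm1}). It also gives
\[
\omega(U^{-1}fU^n)=\ip{U\varphi}{\pi(f)U^n\varphi}=\int_X\bigl(m_0^{(n-1)}\circ T\bigr)\,m_0^2\,fh\,d\mu,
\]
which is (\ref{eqOm2}) by (\ref{eqDual}).

Conversely, let $\omega$ be given, and let $(\pi,U,\varphi)$ be its Gelfand--Naimark--Segal representation. Here $U$ is unitary, being the image of a unitary element. By (\ref{eqOm1}) with $n=0$, the cyclic vector $\varphi$ has density $h$, so $\omega$ determines $h$. Put $c=\int m_0^2h\,d\mu$. Then (\ref{eqOm1}) gives $\omega(m_0^2)=\omega(m_0U)=c$, while (\ref{eqOm2}) with $f=1$ and $n=1$ gives $\omega(1)=\int Rh\,d\mu=c$. Therefore
\[
\|U\varphi-\pi(m_0)\varphi\|^2=\omega(1)-2\operatorname{Re}\omega(m_0U)+\omega(m_0^2)=0.
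\]
Theorem \ref{ThmKean} now shows that $Rh=h$, and that $h$ determines the system up to equivalence. So $h$ determines $\omega$.
\end{proof}

\end{document}
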